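\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Fundamental groups without classification]
{Fundamental groups of Cantor minimal systems without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Nawata showed that the fundamental group of a free, minimal, uniquely ergodic
action of a finitely generated abelian group on the Cantor set is the group of
positive units of a countable subring of $\R$, namely the multiplier ring of
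the group generated by the measures of clopen sets. His proof rests on the
classification of these actions up to orbit equivalence. We give a
self-contained elementary proof, which uses neither the classification nor an
absorption theorem.
\end{abstract}
\maketitle

\section{Introduction}
The fundamental group of a $\mathrm{II}_1$ factor, due to Murray and von Neumann
\cite{MN}, records the scales at which the factor is isomorphic to its own
amplifications. There are parallel invariants for measured equivalence relations
and for simple $C^*$-algebras with a unique trace \cite{NW}. Nawata \cite{N}
defined such a group $\cF(\cR)$ for the orbit relation $\cR$ of a free, minimal,
uniquely ergodic action of a countable group $G$ on the Cantor set $X$.

Let $E$ be the subgroup of $\R$ generated by the measures of the clopen sets.
Using an analogue of Brown's lemma \cite{B}, Nawata proved that $\cF(\cR)$ is a
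countable group \cite[Theorem 4.1]{N}. For finitely generated abelian $G$ he
then obtained the formula
$$
\cF(\cR)=\{\lambda>0:\lambda E=E\},
$$
and concluded that the groups which occur are exactly the groups of positive
units of countable unital subrings of $\R$ \cite[Theorem 4.8, Corollary 4.9]{N}.

The substance of the formula is the existence of an orbit equivalence of a
prescribed scale. In \cite{N} this comes from two deep theorems. Giordano,
Matui, Putnam and Skau \cite{GMPS} showed that $\cR$ is orbit equivalent to the
relation of a $\Z$-action; for $\Z^d$ this requires a delicate construction of
tessellations and $d$ applications of Matui's absorption theorem \cite{Ma}.
Giordano, Putnam and Skau \cite{GPS1} classified minimal $\Z$-actions up to
orbit equivalence. There are now other proofs of the latter classification and
of the absorption theorem (see \cite{P}, \cite{HKY}, \cite{MR} and \cite{Me}),
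but we know of no earlier proof of the formula that avoids \cite{GMPS}.

In this paper we prove these results of Nawata directly. We find an AF
subrelation $\cS\subseteq\cR$ and a closed null set $Y$ such that every
$\cS$-class missing $Y$ is a whole orbit. To classify $\cR$, one has to
understand how the remaining classes are glued along $Y$, and then absorb the
gluing. To compare $\cR$ with its own restriction to a clopen set $U\supseteq Y$,
one does not, because the gluing is the same on both sides. Any isomorphism of
$\cS$ onto $\cS|_U$ \textit{which fixes $Y$ pointwise} carries $\cR$ onto
$\cR|_U$. Since nothing is asked of $Y$ except that it be closed and null, an
averaging argument replaces the tessellations, and one back-and-forth
construction gives the isomorphism.

Several ingredients come from earlier work. Large AF subrelations for
$\Z^d$-actions go back to Forrest \cite{F}. The back-and-forth method is
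Krieger's \cite{K}. The results closest to our Lemma \ref{lem:Krieger} are the
extension theorems \cite[Lemma 4.15]{GPS2}, \cite[Theorem 3.11]{MR} and
\cite[Section 4]{Me}. They assume that the closed set is \'etale, and they are
used there to transport a gluing on the way to absorption. Property (i) of
Proposition \ref{pro:sub} is the saturation property which Melleray and Robert
\cite{MR} combine with Krieger's theorem. They reach it by absorption, whereas
we build it into $\cS$. Other borrowed arguments are credited where they occur.
None of these results is assumed.

Section \ref{sec:systems} contains two standard facts on clopen sets, with
proofs. Section \ref{sec:Krieger} constructs $\cS$, $Y$ and the isomorphism.
In Section \ref{sec:group} we prove the group property, without Brown's lemma,
and the formula; we also remark on amenable groups. In Section
\ref{sec:examples} we realize every countable unital subring.

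\section{Cantor minimal systems}\label{sec:systems}
Throughout, a countable group $G$ acts freely and minimally on the Cantor set
$X$ with a unique invariant probability measure $\mu$. Thus $\mu$ is ergodic,
has no atoms and has full support. Put $\cR=\{(x,gx):x\in X,\ g\in G\}$ and
$$
E=\Big\{\int_X f\,d\mu:f\in C(X,\Z)\Big\}.
$$
An \textit{orbit equivalence} is a homeomorphism carrying one equivalence
relation onto another. A Borel injection with graph in $\cR$ preserves $\mu$,
since its domain splits into countably many pieces on which it is an element
of $G$.

Call a local homeomorphism $q$ from a clopen subset of $X$ to $X$
\textit{admissible} if its graph lies in $\cR$ and all but finitely many points
have a neighborhood on which $q$ agrees with an element of $G$. Admissible maps
have finite fibers, so their compositions are admissible.

Let $q:X\to X$ be admissible. Cut $X$ into finitely many clopen sets on which
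$q$ is injective, and consider the partition of $q(X)$ generated by their
images. The preimage of each cell is then cut into clopen \textit{sheets}, which
$q$ maps homeomorphically onto the cell. The sheets partition $X$, and can be
chosen to refine any given clopen partition. In particular,
$$
q_*f(z)=\sum_{q(x)=z}f(x)
$$
defines a map of $C(X,\Z)$ to itself which preserves integrals. Clearly
$(cq)_*=c_*q_*$.

Until the end of Section \ref{sec:Krieger}, assume that $G=\Z^d\times T$ with
$T$ finite abelian. The sets $\Phi_n=\{-n,\dots,n\}^d\times T$ form a F\o lner
sequence, with $\Phi_n^{-1}\Phi_n=\Phi_{2n}$ and $|\Phi_{2n}|\le 2^d|\Phi_n|$.
For clopen $A$ we have
\begin{equation}\label{eq:uniform}
|\Phi_nx\cap A|/|\Phi_n|\longrightarrow\mu(A)\quad\text{uniformly in }x,
\end{equation}
because every weak$^*$ limit of uniform measures on sets $\Phi_nx_n$ is
invariant, and hence equals $\mu$.

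The next lemma is the known comparison property (see \cite{GW} for $\Z$ and
\cite{DZ} in general). The counting at the end follows Naryshkin \cite{Nar}.

\begin{lem}\label{lem:comparison}
If $A$ and $B$ are clopen and $\mu(A)<\mu(B)$, then there is an injection of $A$
into $B$ which agrees with an element of $G$ near every point.
\end{lem}
\begin{proof}
Given a list $g_1,g_2,\dots$ in $G$, match greedily: at step $k$, match each
unmatched $x\in A$ to $g_kx$ if this is an unmatched point of $B$. The sets
$A_k$ and $B_k$ left unmatched are clopen,
$\mu(B_k)-\mu(A_k)=\mu(B)-\mu(A)$, and $g_jA_k\cap B_k=\emptyset$ for $j\le k$.

First use a list of all of $G$. The set $\bigcap B_k$ has positive measure and
misses every translate of $\bigcap A_k$, so $\mu(A_k)\to0$ by ergodicity.
Stopping at a large $k$ and replacing $A,B$ by $A_k,B_k$, we may assume that
$2^d\mu(A)<\mu(B)$.

By (\ref{eq:uniform}) there is an $n$ with $|\Phi_{2n}x\cap A|<|\Phi_nx\cap B|$
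for all $x$. Match greedily along a list of $\Phi_n$. If $x\in A$ were left
unmatched, then all the points of $\Phi_nx\cap B$ would be matched, to distinct
points of $\Phi_{2n}x\cap A$. This is impossible.
\end{proof}

The proof of (ii) below is that of Glasner and Weiss \cite{GW}.

\begin{lem}\label{lem:Hopf}
Let $A$ and $B$ be clopen sets.
\begin{enumerate}
\item[(i)] If $t\in E$ and $0\le t\le\mu(B)$, then $B$ has a clopen subset of
measure $t$. If $t>0$, it can be chosen to contain a given closed null set
$K\subseteq B$.
\item[(ii)] If $\mu(A)=\mu(B)$, then there is an admissible bijection of $A$
onto $B$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $I$ be the set of measures of clopen sets. If $a\ge b$ lie in $I$, then
$a-b\in I$ by Lemma \ref{lem:comparison}, and so $1-(a-b)\in I$. Hence $I+\Z$ is
a group. It must be $E$, and therefore $I=E\cap[0,1]$. For $t<\mu(B)$, Lemma
\ref{lem:comparison} now moves a clopen set of measure $t$ into $B$. To include
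$K$, take a clopen set $N$ with $K\subseteq N\subseteq B$ and $\mu(N)<t$, and add
a clopen subset of $B\setminus N$ of measure $t-\mu(N)$.

(ii) We may assume that the sets are nonempty. Choose $a\in A$ and $b\in B$ in
the same orbit. We construct clopen neighborhoods
$A=A_0\supseteq A_1\supseteq\cdots$ of $a$ and
$B=B_0\supseteq B_1\supseteq\cdots$ of $b$ with $\mu(A_n)=\mu(B_n)$.
For even $n$, choose $A_{n+1}$ of diameter less than $2^{-n}$, and a clopen
neighborhood $V\subseteq B_n$ of $b$ with $\mu(V)<\mu(A_{n+1})$. Move
$A_n\setminus A_{n+1}$ into $B_n\setminus V$ by Lemma \ref{lem:comparison}, and
let $B_{n+1}$ be the complement of the image in $B_n$. For odd $n$, exchange the
roles of the two sides. The resulting bijections
$A_n\setminus A_{n+1}\to B_n\setminus B_{n+1}$, together with $a\mapsto b$, form
a homeomorphism, since $A_n$ and $B_n$ shrink to $a$ and $b$. It agrees with an
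element of $G$ near every point other than $a$.
\end{proof}

\section{Analogous result of Krieger's theorem}\label{sec:Krieger}
The subrelation $\cS$ will be obtained by composing admissible maps of two
kinds. The first kind comes from a Euclidean algorithm.

\begin{lem}\label{lem:Euclid}
If $f\in C(X,\Z)$ has integral zero, then $c_*f=0$ for some admissible
$c:X\to X$.
\end{lem}
\begin{proof}
We use induction on $\max f-\min f$. If $f\neq0$, then $f$ takes both signs,
and after replacing $f$ by $-f$ if necessary we have $M:=\max f\ge-\min f$.
Put $A=\{f=M\}$ and $B=\{f<0\}$. Then
$$
M\mu(A)\le\int f_+\,d\mu=\int f_-\,d\mu\le M\mu(B),
$$
so Lemma \ref{lem:Hopf} gives an admissible injection $\gamma:A\to B$. Let $c_0$
be $\gamma$ on $A$ and the identity elsewhere. The function $(c_0)_*f$ is $0$ on
$A$, is $f+M\in[0,M-1]$ on $\gamma(A)$, and is $f$ elsewhere. The maximum has
decreased and the minimum has not, so the induction hypothesis applies to
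$(c_0)_*f$.
\end{proof}

The second kind comes from Broder's device of selecting the first element of a
set in a random order \cite{Bro}.

\begin{lem}\label{lem:random}
Let $q:X\to X$ be admissible, $\Sigma\subseteq G$ finite and $\varepsilon>0$.
Then there is an admissible $c:X\to X$ such that
$$
\mu(\{x:cq(gx)\ne cq(x)\text{ for some }g\in\Sigma\})<\varepsilon.
$$
\end{lem}
\begin{proof}
Fix $n$. By freeness and compactness, $X$ has a finite clopen partition such
that, for every $x$, the points of $\Phi_nx$ lie in different cells. Order the
cells uniformly at random, and let $c(x)$ be the point of $\Phi_nx$ in the
earliest cell. Near every point, $c$ agrees with an element of $G$.

If the earliest cell meeting $\Phi_nz\cup\Phi_nz'$ meets
$\Phi_nz\cap\Phi_nz'$, then $c(z)=c(z')$. Hence
$$
\mathrm{Prob}\big(c(z)=c(z')\big)\ge
\frac{|\Phi_nz\cap\Phi_nz'|}{|\Phi_nz\cup\Phi_nz'|},
$$
and the right side tends to $1$ as $n\to\infty$ whenever $(z,z')\in\cR$. Take
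$z=q(x)$ and $z'=q(gx)$, and integrate over $x$. By dominated convergence, the
expected measure of the set in the statement tends to $0$. Thus some $n$ and
some order will do.
\end{proof}

Suppose that $q_0=\mathrm{id}$ and $q_n=c_nq_{n-1}$, where the $c_n:X\to X$ are
admissible. Then
$$
\cS=\{(x,x'):q_n(x)=q_n(x')\text{ for some }n\}
$$
is an equivalence relation contained in $\cR$. By an \textit{$\cS$-map} we mean
a homeomorphism $s$ between clopen sets such that $q_ns=q_n$ on the domain of
$s$ for some $n$, and hence for all larger $n$. These maps preserve $\mu$. They
are closed under composition, inversion, restriction to clopen sets and finite
disjoint union.

\begin{pro}\label{pro:sub}
There exist a sequence $(q_n)$ as above and a closed null set $Y\subseteq X$
such that
\begin{enumerate}
\item[(i)] for any clopen $A$ and $B$ with $\mu(A)=\mu(B)$, there is an
$\cS$-map of $A$ onto $B$;
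\item[(ii)] every $\cS$-class disjoint from $Y$ is a $G$-orbit.
\end{enumerate}
\end{pro}
\begin{proof}
Let $\Sigma$ be a finite symmetric generating set of $G$, and list the pairs of
clopen sets of equal measure as $(A_n,B_n)_{n\ge1}$. Given $q_{n-1}$, apply
Lemma \ref{lem:Euclid} to $(q_{n-1})_*(1_{A_n}-1_{B_n})$ to get $c$. Then apply
Lemma \ref{lem:random} to $cq_{n-1}$, with $\varepsilon=1/n$, to get $c'$. The
map $q_n=c'cq_{n-1}$ satisfies $(q_n)_*1_{A_n}=(q_n)_*1_{B_n}$, and the set
$$
Z_n=\{x:q_n(gx)=q_n(x)\text{ for all }g\in\Sigma\}
$$
has measure greater than $1-1/n$.

Choose sheets of $q_n$ so that $A_n$ and $B_n$ are unions of sheets. Over each
cell the two sets have equally many sheets. Pairing these off proves (i).

For all but finitely many $x$, each of the maps $q_n$ and $q_n\circ g$
($g\in\Sigma$) agrees with an element of $G$ near $x$. If such an $x$ lies in
$Z_n$, these elements coincide by freeness, so $x$ is interior to $Z_n$.
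Therefore the closed set $Y=X\setminus\bigcup_n\operatorname{int}Z_n$ is null.
If $x\notin Y$, then $(x,gx)\in\cS$ for all $g\in\Sigma$. Thus an $\cS$-class
missing $Y$ is $G$-invariant, which proves (ii).
\end{proof}

Fix $(q_n)$, $\cS$ and $Y$ as in the proposition.

\begin{lem}\label{lem:Krieger}
Let $U\supseteq Y$ be a clopen set whose measure $\lambda>0$ satisfies
$\lambda E=E$. Then there is a homeomorphism $h$ of $X$ onto $U$ such that
$h\times h(\cS)=\cS|_U$ and $h(y)=y$ for all $y\in Y$.
\end{lem}
\begin{proof}
We shall build one Bratteli diagram, with finite vertex sets
$V_0=\{o\},V_1,\dots$, and two models of it. A \textit{model on} a clopen set
$W$ consists of
\begin{itemize}
\item a nonempty clopen set $D_v\subseteq X$ for each vertex $v$, with $D_o=W$;
\item an $\cS$-map $s_e$ of $D_w$ into $D_v$ for each edge $e$ from $v\in V_n$
to $w\in V_{n+1}$,
\end{itemize}
such that the ranges of the maps attached to the edges leaving $v$ partition
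$D_v$. Different sets $D_v$ are allowed to overlap. For a path
$\alpha=e_1\cdots e_n$ starting at $o$, put $s_\alpha=s_{e_1}\cdots s_{e_n}$;
the empty path gives the identity of $W$. For each $n$, the ranges of these maps
partition $W$.

We construct, level by level, a model $(D_v,s_e)$ on $X$ and a model
$(D'_v,s'_e)$ on $U$ such that, for all vertices $v$ and paths $\alpha$,
\begin{gather}
\mu(D'_v)=\lambda\mu(D_v),\label{eq:scale}\\
s_\alpha(x)=y\iff s'_\alpha(x)=y\qquad(x\in X,\ y\in Y).\label{eq:fix}
\end{gather}
Each equality in (\ref{eq:fix}) includes the assertion that its left side is
defined. Both conditions hold at level $0$. Suppose that they hold up to level
$n$.

\smallskip
\textit{Extending the first model.}
Choose $k\ge n$ such that $q_ks_\alpha=q_k$ for all $\alpha$ of length $n$.
Choose sheets of $q_k$ so fine that each $D_v$ ($v\in V_n$) is a union of
sheets, and that each such $s_\alpha$ takes the sheets in its domain to sets of
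diameter less than $2^{-n}$. Let $V_{n+1}$ be the set of cells $q_k(P)$, where
$P$ is a sheet in one of these $D_v$. For $w\in V_{n+1}$, let $D_w$ be any one
sheet over $w$. For each $v\in V_n$ and each sheet $P\subseteq D_v$, draw an
edge $e$ from $v$ to $w=q_k(P)$, and put
$s_e=(q_k|_P)^{-1}\circ q_k|_{D_w}$. Then
\begin{enumerate}
\item[($*$)] the ranges of the $s_\alpha$ of length $n+1$ have diameter less
than $2^{-n}$, and any $x,x'\in D_o$ with $q_n(x)=q_n(x')$ are of the form
$s_\alpha(z),s_\beta(z)$ for paths $\alpha,\beta$ of length $n+1$ ending at the
same vertex.
\end{enumerate}
Indeed, the vertex is the cell $w$ containing $q_k(x)=q_k(x')$, and $z$ is the
point of $D_w$ over $q_k(x)$.

\smallskip
\textit{Copying the extension.}
For $w\in V_{n+1}$, let $K_w$ be the union of the sets $s_\alpha^{-1}(Y)$ over
the paths from $o$ to $w$. It is closed and null. By Lemma \ref{lem:Hopf} (i),
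choose a clopen set $D'_w\supseteq K_w$ of measure $\lambda\mu(D_w)$.

Fix $v\in V_n$. For an edge $e$ from $v$ to $w=w(e)$, first define
$$
s'_e=s_e\quad\text{on}\quad N_e=\{x\in D_w\cap D'_w:s_e(x)\in D'_v\}.
$$
The sets $s_e(N_e)$ are disjoint clopen subsets of $D'_v$, and
$\sum_e\mu(D'_{w(e)})=\lambda\mu(D_v)=\mu(D'_v)$. By Lemma \ref{lem:Hopf} (i),
the rest of $D'_v$ can therefore be cut into clopen sets of measures
$\mu(D'_{w(e)}\setminus N_e)$. Proposition \ref{pro:sub} (i) now extends the
$s'_e$ to $\cS$-maps on the sets $D'_{w(e)}$ whose ranges partition $D'_v$.

To check (\ref{eq:fix}), suppose that $s_\alpha s_e(x)=y\in Y$, where $\alpha$
ends at $v$. Then $x\in K_w\subseteq D'_w$. By (\ref{eq:fix}) at level $n$, we
have $s_e(x)\in D'_v$ and $s'_\alpha s_e(x)=y$. Hence $x\in N_e$ and
$s'_\alpha s'_e(x)=y$. The converse follows, because in either model $y$ is
represented by exactly one path of length $n+1$ and one point.

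\smallskip
We proceed in this way for even $n$. For odd $n$ we exchange the two models and
use $\lambda^{-1}$ in place of $\lambda$. The required measures
$\lambda^{-1}\mu(D'_w)$ lie in $E$, and they are at most $1$ because $D'_w$ is
carried into $U$ by an $\cS$-map. Thus each model satisfies ($*$) for infinitely
many $n$.

\smallskip
\textit{Passing to the limit.}
Let $\Omega$ be the space of infinite paths from $o$. Along $\omega\in\Omega$,
the ranges of the $s_\alpha$ decrease to a single point $\pi(\omega)$. As the
ranges of each length form a clopen partition, $\pi:\Omega\to X$ is a
homeomorphism. It carries tail equivalence onto $\cS$. Indeed, if $\alpha$ and
$\beta$ end at the vertex where an infinite path $\tau$ begins, then
$\pi(\beta\tau)=s_\beta s_\alpha^{-1}\pi(\alpha\tau)$. Conversely, by ($*$) two
$\cS$-equivalent points have the form $s_\alpha(z),s_\beta(z)$, with $\alpha$
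and $\beta$ ending at one vertex, and all later edges of their paths are
determined by that vertex and $z$.

In the same way the second model gives a homeomorphism $\pi':\Omega\to U$
carrying tail equivalence onto $\cS|_U$. By (\ref{eq:fix}), a point of $Y$ has
the same path in both models. So $h=\pi'\pi^{-1}$ is as required.
\end{proof}

\section{Fundamental group}\label{sec:group}
Let $\cR^\infty$ be the relation on $X\times\N$ in which $(x,i)$ and $(x',j)$
are equivalent when $(x,x')\in\cR$. Let $\tilde\mu$ be the product of $\mu$ and
the counting measure. By an \textit{embedding} we mean an orbit equivalence $h$
of $\cR$ onto $\cR^\infty|_U$, where $U\subseteq X\times\N$ is compact and open,
that is, clopen in some $X\times\{1,\dots,n\}$. Its \textit{scale} is
$\tilde\mu(U)$. The \textit{fundamental group} $\cF(\cR)$ of \cite{N} is the set
of scales of embeddings. In the first theorem, $G$ is any countable group.

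\begin{thm}\label{thm:group}
The set $\cF(\cR)$ is a countable subgroup of $\R_+^\times$, and $\lambda E=E$
for every $\lambda\in\cF(\cR)$.
\end{thm}
\begin{proof}
The set contains $1$, and it is countable because there are only countably many
compact open sets. Let $h$ be an embedding of scale $\lambda$. For $g\in G$, the
map $hgh^{-1}$ has graph in $\cR^\infty$ and so preserves $\tilde\mu$. Thus
$\tilde\mu\circ h$ is $G$-invariant, and $\tilde\mu\circ h=\lambda\mu$ by unique
ergodicity. Evaluating on clopen sets gives $\lambda E\subseteq E$.

Identify $\N\times\N$ with $\N$. Then $\hat h=h\times\mathrm{id}_{\N}$ is an
orbit equivalence of $\cR^\infty$ onto its restriction to the open set
$h(X)\times\N$, and it multiplies $\tilde\mu$ by $\lambda$. If $h'$ is an
embedding of scale $\lambda'$, then $\hat hh'$ is one of scale $\lambda\lambda'$.

Next, $h(X)$ contains a nonempty clopen set $A\times\{i\}$. By minimality and
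compactness there are a clopen partition $X_1,\dots,X_m$ of $X$ and elements
$g_k\in G$ with $g_kX_k\subseteq A$. Setting $j(x)=(g_kx,i,k)$ on $X_k$ gives an
embedding of scale $1$ with range in $h(X)\times\N$. Hence $\hat h^{-1}j$ is an
embedding of scale $\lambda^{-1}$. In particular $\lambda^{-1}E\subseteq E$.
\end{proof}

Put $\Lambda(E)=\{t\in\R:tE\subseteq E\}$. This is a unital subring of $\R$.
Since $1\in E$, it is contained in $E$, and so it is countable. Its positive
units are the $\lambda>0$ with $\lambda E=E$; they form the group denoted by
$IM_+(E)$ in \cite{NW} and \cite{N}. We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $\cR$ arise from a free, minimal, uniquely ergodic action of a finitely
generated abelian group on the Cantor set. Then
$$
\cF(\cR)=\{\lambda>0:\lambda E=E\}=\Lambda(E)_+^\times.
$$
\end{thm}
\begin{proof}
By Theorem \ref{thm:group}, it suffices to show that $\lambda\in\cF(\cR)$ when
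$0<\lambda\le1$ and $\lambda E=E$. Take $\cS$ and $Y$ from Proposition
\ref{pro:sub}. Since $\lambda\in E$, Lemma \ref{lem:Hopf} (i) gives a clopen set
$U\supseteq Y$ of measure $\lambda$. Let $h:X\to U$ be given by Lemma
\ref{lem:Krieger}.

Let $Z$ be the union of the $\cS$-classes which meet $Y$. By Proposition
\ref{pro:sub} (ii), both $Z$ and $X\setminus Z$ are unions of orbits, and
$\cR=\cS$ on $X\setminus Z$. For $y\in Y$ we have $h(y)=y$, and hence
$$
(x,y)\in\cS\iff(h(x),y)\in\cS.
$$
Consequently $x\in Z$ if and only if $h(x)\in Z$, and in that case $h(x)$ lies
in the orbit of $x$. So $h$ preserves $\cR$ in both directions on $Z$. It does
so on $X\setminus Z$ as well, because there $\cR=\cS$. Therefore
$h\times h(\cR)=\cR|_U$, and $\lambda\in\cF(\cR)$.
\end{proof}

\begin{rem}
The same proof gives Theorem \ref{thm:main} for any free, minimal, uniquely
ergodic action of a countable amenable group for which the statement of Lemma
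\ref{lem:comparison} holds. According to a recent preprint of Glasner and Liu
\cite{GL}, it holds for all such actions.

Only two changes are needed. In Lemma \ref{lem:random}, use a right F\o lner
sequence. In Proposition \ref{pro:sub}, use at stage $n$ a finite set
$\Sigma_n$, where the $\Sigma_n$ increase to $G$. The sets
$Y_k=X\setminus\bigcup_{n\ge k}\operatorname{int}Z_n$ are closed and null, and
an $\cS$-class missing all of them is an orbit. Fix $x_0\in X$. By Lemma
\ref{lem:Hopf} (i) and Proposition \ref{pro:sub} (i), some $\cS$-map $s_k$
carries a neighborhood of $Y_k$ into the ball of radius $1/k$ about $x_0$. Then
$Y=\{x_0\}\cup\bigcup_ks_k(Y_k)$ is closed and null, and has property (ii).
\end{rem}

\section{Examples}\label{sec:examples}
It remains to see that every countable unital subring occurs. Denjoy systems
(see \cite{PSS}) suffice for this.

\begin{ex}\label{ex:Denjoy}
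Let $H$ be a countable subgroup of $\R$ containing $1$ and an irrational number
$\theta$. The arcs $[a,b)$ of $\R/\Z$ with endpoints in $H/\Z$ generate a
countable atomless Boolean algebra. Its Stone space $X$ is a Cantor set, namely
the circle with each point of $H/\Z$ doubled. Rotation by $\theta$ induces a
free action of $\Z$ on $X$. The action is minimal, since finitely many rotates
of any arc cover the circle. An invariant probability measure has no atoms and
projects to Lebesgue measure, so it gives each arc its length. Hence the action
is uniquely ergodic with $E=H$, and $\cF(\cR)=\Lambda(H)_+^\times$.
\end{ex}

\begin{cor}
The fundamental groups of free, minimal, uniquely ergodic Cantor actions of
finitely generated abelian groups are exactly the groups $R_+^\times$, where $R$
is a countable unital subring of $\R$. Each of them comes from an action of $\Z$.
\end{cor}
\begin{proof}
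One direction is Theorem \ref{thm:main}. Given $R$, choose $\theta\in\R$
transcendental over the field generated by $R$, and take $H=R+R\theta$ in
Example \ref{ex:Denjoy}. Clearly $R\subseteq\Lambda(H)$. If $t\in\Lambda(H)$,
then $t=a+b\theta$ with $a,b\in R$, and $t\theta\in H$ forces $b=0$. Thus
$\Lambda(H)=R$.
\end{proof}

\end{document}
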